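\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\SOA}{\mathrm{SOA}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\large\bf THE MAXIMUM NUMBER OF FACTORS IN STRONG\\[2pt]
ORTHOGONAL ARRAYS OF STRENGTH TWO PLUS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Strong orthogonal arrays of strength two plus are economical space-filling designs for computer experiments. How many factors they can hold is a basic open question, and existing work has concentrated on constructions. We establish an upper bound that holds for regular and nonregular arrays alike. For $s^3$ runs and $s^2$ levels, we prove that the maximum number of factors is $\lfloor s^{3/2}\rfloor+1$ whenever $s$ is the square of a prime power or a prime power not exceeding nine. The standard construction gives $2s$ factors. For $s^k$ runs and any prime power $s$, we construct arrays that fall short of a saturated orthogonal array by at most $10\{(s+1)/2\}^k$ factors, and we show that the base of this exponential is nearly the best possible for regular arrays. The results also determine how many factors a Latin hypercube of $s^3$ runs can have, for the same values of $s$ as in the exact result, if every two-dimensional projection is to be a $(0,3,2)$-net.
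\end{quotation}

\section{Introduction}

Computer experiments call for designs whose points are evenly spread, particularly in low-dimensional projections. Latin hypercubes \citep{mckay} are stratified in every single dimension, and designs built on orthogonal arrays \citep{owen,tang} are also stratified in two or more dimensions. \citet{hetang} introduced strong orthogonal arrays (SOAs), which are related to the nets of \citet{nied} and achieve stratification on finer grids.

An SOA improves on an ordinary orthogonal array only when its strength exceeds two, and strength three is expensive. \citet{hct} therefore proposed SOAs of strength $2+$. These have $s^2$ levels, and every two-dimensional projection is stratified on both an $s^2\times s$ and an $s\times s^2$ grid. Further constructions and variants are given by \citet{zhou}, \citet{cht} and \citet{chen}, among others; see \citet{review} for a survey and \citet{liuwang} for a recent link to uniformity. The appeal of these arrays is that they hold many factors, so the central question is how many. For a prime power $s\ge3$ and $s^k$ runs with $k\ge3$, \citet{hct} obtained
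\begin{equation}\label{eq:hct}
\frac{s^k-1}{s-1}-\frac{(s-1)^k-1}{s-2}
\end{equation}
factors. The first term is the bound of \citet{rao} for ordinary orthogonal arrays. At the smallest possible run size, $s^3$, this leaves a gap between $2s$ and $s^2+s+1$. Regular arrays can be studied through finite geometry, but a nonregular array has no underlying projective space. To our knowledge, even the order of the maximum over all arrays was unknown.

This paper closes the gap for infinitely many $s$, including every prime power up to nine. We prove an inequality that sharpens Rao's bound for every SOA of strength $2+$ and allows at most $s^{3/2}+1$ factors in $s^3$ runs. It extends to arbitrary arrays a bound that \citet{bruen} and \citet{illes} proved for point sets in projective planes. Classical point sets then supply arrays that attain it. For larger run sizes, we use Hermitian varieties and Kakeya sets to improve on \eqref{eq:hct}. In particular, nearly all columns of a saturated orthogonal array can be kept once $k$ is of order $\log s$, whereas \eqref{eq:hct} requires $k$ to be at least of order $s$.

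Section 2 gives the definitions and a motivating example. Section 3 states the upper bounds and the exact result. Section 4 describes the constructions and compares them with \eqref{eq:hct}. Section 5 applies the results to Latin hypercubes and nets, and Section 6 discusses what remains open. The Appendix contains the proofs.

\section{Notation and Background}

An $n\times m$ array with $u$ levels is an orthogonal array of strength two if every pair of columns contains all $u^2$ level combinations equally often. Rao's bound for such an array is
\begin{equation}\label{eq:rao}
n-1\ge m(u-1).
\end{equation}
It is convenient to work with a slight generalization of strength $2+$.

\begin{definition}\label{def:type}
Let $u,v\ge2$ be integers, and let $D=(d_1,\ldots,d_m)$ be an $n\times m$ array with entries in $\{0,\ldots,uv-1\}$. The collapsed columns of $D$ are $a_i=\lfloor d_i/v\rfloor$, which have $u$ levels. We say that $D$ has \emph{type} $(u,v)$ if, for all $i\ne j$, the pair $(d_i,a_j)$ contains each of its $u^2v$ level combinations equally often.
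\end{definition}

For $m\ge2$, an array of type $(u,v)$ has $n=\lambda u^2v$ runs for some integer $\lambda$, called its index. Its collapsed columns form an orthogonal array of strength two, so \eqref{eq:rao} applies. An array of type $(s,s)$ is exactly an SOA of strength $2+$ in the sense of \citet{hct}, and is denoted by $\SOA(n,m,s^2,2+)$. Let $M(n,s)$ be the largest $m$ for which one exists.

For a prime power $s$, let $\F_s$ be the field with $s$ elements. The points and lines of the projective space $\PG(k-1,s)$ are the one- and two-dimensional subspaces of $\F_s^k$, and we represent a point by any vector that spans it. A set $S$ of points is a \emph{tangency set} if every point of $S$ lies on a line containing no other point of $S$. The following example shows how such a set yields an SOA.

\begin{example}\label{ex:64}
Let $s=4$, and let $S$ consist of the nine points of $\PG(2,4)$ with exactly two nonzero coordinates. For $a\in S$, let $b$ be the unit vector at the position where $a$ is zero. Each vector $b+ta$ has one or three nonzero coordinates, so the line through $a$ and $b$ meets $S$ only in $a$. Label the elements of $\F_4$ by a bijection $\varphi:\F_4\to\{0,1,2,3\}$, index the runs by $x\in\F_4^3$, and form the column
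\[
4\varphi(a\cdot x)+\varphi(b\cdot x)
\]
for each $a\in S$. For any other $a'\in S$, the vectors $a,b,a'$ are linearly independent. We thus obtain an $\SOA(64,9,16,2+)$. Formula \eqref{eq:hct} gives 8 factors, while \eqref{eq:rao} allows 21. We will see that 9 is the maximum.
\end{example}

\section{Theoretical Results}

We first bound the number of columns without assuming any algebraic structure. Refining a collapsed column $a_i$ to $d_i$ adds $u(v-1)$ contrasts, which must be orthogonal to the main effects of all collapsed columns. The contrasts added by different columns need not be orthogonal to each other, so their degrees of freedom cannot simply be summed. However, their overlap is limited, and this gives the following theorem.

\begin{theorem}\label{th:bound}
If an $n\times m$ array with $m\ge2$ has type $(u,v)$, then
\begin{equation}\label{eq:main}
n-1\ \ge\ m(u-1)+\frac{m\,u^2(v-1)}{m+u-1}.
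\end{equation}
\end{theorem}

\begin{example}
For an $\SOA(54,m,9,2+)$, Rao's bound gives $m\le26$ and Theorem~\ref{th:bound} gives $m\le18$. For an $\SOA(128,m,16,2+)$, the two bounds are 42 and 27.
\end{example}

The gain is greatest at index one, where \eqref{eq:main} takes a simple form.

\begin{corollary}\label{co:sqrt}
An array of type $(u,v)$ with $n=u^2v$ runs has at most $\sqrt n+1$ columns. In particular, $M(s^3,s)\le s^{3/2}+1$ for every integer $s\ge2$.
\end{corollary}

Our main result states that this bound is attained.

\begin{theorem}\label{th:exact}
If $s$ is the square of a prime power, or a prime power with $s\le9$, then
\[
M(s^3,s)=\lfloor s^{3/2}\rfloor+1.
\]
\end{theorem}

The arrays that attain the maximum in Theorem~\ref{th:exact} can be taken to be regular, in the sense of Section 4. For these sizes, therefore, no search among nonregular arrays can produce an additional factor.

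The formula in Theorem~\ref{th:exact} does not extend to all prime powers. When $s$ is not a square, the next inequality can be stronger than Corollary~\ref{co:sqrt}. It parallels the refinement of the Bruen--Thas bound by \citet{szonyi}.

\begin{theorem}\label{th:integer}
If an $\SOA(s^3,m,s^2,2+)$ with $m\ge2$ exists, then for every integer $g$,
\begin{equation}\label{eq:integer}
m^2-\{g^2+(2s+1)g+1\}\,m+g(g+1)(s^2+s+1)\ge0.
\end{equation}
\end{theorem}

\begin{example}
For $s=11$, Corollary~\ref{co:sqrt} gives $m\le37$. With $m=37$ and $g=4$, the left side of \eqref{eq:integer} equals $-4$. Hence $M(11^3,11)\le36$.
\end{example}

\section{Construction Methods and Comparisons}

All our constructions rest on the following lemma.

\begin{lemma}\label{lem:linear}
Let $A_i\subset C_i$, $i=1,\ldots,m$, be subspaces of $\F_q^k$ of dimensions $e$ and $e+f$, where $e,f\ge1$. If $C_i\cap A_j=\{0\}$ for all $i\ne j$, then there is a $q^k\times m$ array of type $(q^e,q^f)$.
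\end{lemma}

When $q=s$ and $e=f=1$, the condition says that the points $A_i$ form a tangency set in $\PG(k-1,s)$, with tangent lines $C_i$. We call the resulting $\SOA(s^k,m,s^2,2+)$ \emph{regular}. This case of the lemma is the basis of the constructions of \citet{hct}. Taking the Hermitian variety of \citet{bose} as the tangency set gives the next result.

\begin{theorem}\label{th:herm}
Let $s=r^2$ for a prime power $r$, and let $k\ge3$. There is a regular $\SOA(s^k,m,s^2,2+)$ with
\begin{equation}\label{eq:herm}
m=\frac{\{r^k-(-1)^k\}\{r^{k-1}+(-1)^k\}}{r^2-1}.
\end{equation}
\end{theorem}

For fixed $k$ and large $s$, \eqref{eq:herm} is asymptotic to $s^{k-3/2}$, whereas \eqref{eq:hct} is asymptotic to $(k-1)s^{k-2}$. For $k=4$ and $s=9,16,25$, it gives 280, 1105 and 3276 factors, compared with 235, 753 and 1851. For $k=3$ it gives $s^{3/2}+1$, the maximum. Table~\ref{tab:cube} compares the numbers of factors for $s^3$ runs.

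\begin{table}[t]
\centering
\caption{Numbers of factors in an $\SOA(s^3,m,s^2,2+)$.}\label{tab:cube}
\vskip .2cm
\begin{tabular}{|rrrrrl|}\hline
$s$ & Runs & Formula \eqref{eq:hct} & $M(s^3,s)$ & Rao's bound & Tangency set\\\hline
3  & 27    & 6  & 6   & 13  & triangle without vertices\\
4  & 64    & 8  & 9   & 21  & Hermitian curve\\
5  & 125   & 10 & 12  & 31  & triangle without vertices\\
7  & 343   & 14 & 19  & 57  & orbit of a Singer subgroup\\
8  & 512   & 16 & 23  & 73  & \citet{barat}\\
9  & 729   & 18 & 28  & 91  & Hermitian curve\\
16 & 4096  & 32 & 65  & 273 & Hermitian curve\\
25 & 15625 & 50 & 126 & 651 & Hermitian curve\\\hline
\end{tabular}
\end{table}

Corollary~\ref{co:sqrt} is also sharp for infinitely many types with $u\ne v$. The next construction uses the spreads of elliptic quadrics in even characteristic found by \citet{dye}.

\begin{theorem}\label{th:mixed}
Let $q$ be a power of two, $e\ge1$ and $n=q^{2e+2}$. There is an array of type $(q^e,q^2)$ with $n$ runs and $\sqrt n+1$ columns.
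\end{theorem}

We now turn to large $k$. A saturated orthogonal array with $s^k$ runs has $(s^k-1)/(s-1)$ columns, and the question is how many of them must be given up to reach strength $2+$. The construction in the next theorem adapts the quadratic Kakeya sets of \citet{mock}; see also \citet{saraf}. The converse adapts the method of multiplicities of \citet{dkss}.

\begin{theorem}\label{th:large}
Let $s$ be a prime power and $k\ge3$. The largest number $m$ of columns in a regular $\SOA(s^k,m,s^2,2+)$ satisfies
\begin{equation}\label{eq:large}
\left(\frac{s^2}{2s-1}\right)^{k-1}\le\ \frac{s^k-1}{s-1}-m\ \le\ 10\left(\frac{s+1}{2}\right)^k.
\end{equation}
\end{theorem}

For the best regular arrays, the number of lost columns thus grows exponentially in $k$ with a base between $s/2+1/4$ and $s/2+1/2$. The base in \eqref{eq:hct} is $s-1$, so Theorem~\ref{th:large} reduces the loss exponentially for every $s\ge4$. By \eqref{eq:large}, the fraction of columns lost is at most $10s(3/4)^k$, which is small once $k$ is a large multiple of $\log s$. In contrast, the fraction of columns kept by \eqref{eq:hct} is at most $1-(1-1/s)^{k-1}\le(k-1)/s$.

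\section{Applications}

A set of $s^k$ points in $[0,1)^2$ is a $(0,k,2)$-net in base $s$ if every cell of the $s^i\times s^{k-i}$ grid contains exactly one point, for each $i=0,\ldots,k$. This is the finest stratification possible in base $s$. Requiring the analogous property in all $m$ dimensions forces $m\le s+1$ when $k\ge2$ \citep{nied}. Our results show how much is gained by requiring it only in two-dimensional projections.

\begin{corollary}\label{co:net}
Let $s\ge2$ and $k\ge3$. If every two-dimensional projection of a set of $s^k$ points in $[0,1)^m$ is a $(0,k,2)$-net in base $s$, then $m\le s^{k/2}+1$. For $k=3$, the largest possible $m$ is $M(s^3,s)$.
\end{corollary}

For example, there is a Latin hypercube with 729 runs and 28 factors in which all 378 two-dimensional projections are $(0,3,2)$-nets in base 9, and there is none with 29 factors. A full net of this size has at most 10 factors.

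To see the benefit of this stratification, consider estimating the integral of a smooth two-factor component $f(x,y)$ of a response by its average over such a design with $s^3$ runs. Let $T_l$ replace a function of one variable by its averages over the $s^l$ intervals of length $s^{-l}$, and put
\[
\tilde f=(T_2\otimes T_1+T_1\otimes T_2-T_1\otimes T_1)f.
\]
The function $\tilde f$ has the same integral as $f$, and the design integrates it exactly. Moreover,
\[
f-\tilde f=\{(I-T_1)\otimes(I-T_1)+(I-T_2)\otimes T_1+T_1\otimes(I-T_2)\}f.
\]
Since $\|(I-T_l)\phi\|_\infty\le\|\phi'\|_\infty/(2s^l)$, the integration error is at most
\[
\frac{\|f_{xy}\|_\infty+2\|f_x\|_\infty+2\|f_y\|_\infty}{4s^2}.
\]
Stratification on the $s\times s$ grid alone guarantees only an error of order $1/s$.

\section{Concluding Remarks}

We have given a bound on the number of factors that applies to every SOA of strength $2+$. It determines the maximum at the smallest run size $s^3$ when $s$ is the square of a prime power or a prime power up to nine. We have also shown that, for every prime power $s$, strength $2+$ costs only a vanishing fraction of the columns of a saturated orthogonal array with $s^k$ runs as $k/\log s$ grows.

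Two cases are not settled here. The first is the exact value of $M(s^3,s)$ for the remaining $s$. \citet{pohoata} showed that, for every $\varepsilon>0$, the plane over $\F_s$ contains a tangency set of size at least $s^{3/2-\varepsilon}$ for a set of primes $s$ of positive density. The exponent in Corollary~\ref{co:sqrt} therefore cannot be lowered even for primes. The second is the order of $M(s^k,s)$ for fixed $k\ge4$ and large $s$, where Theorem~\ref{th:bound} does not improve the order of Rao's bound. For regular arrays this is the problem of point--line matchings studied by \citet{hunter}, whose constructions carry over through Lemma~\ref{lem:linear}. We do not know whether nonregular arrays can do substantially better in this range, or whether they can violate the lower bound in \eqref{eq:large}.

\section*{Appendix: Proofs}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

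The proofs use the following two published results.

\begin{lemma}[\citealp{barat}]\label{lem:23}
The plane $\PG(2,8)$ has a minimal blocking set of 23 points, that is, a set of 23 points that meets every line and has no proper subset that does so.
\end{lemma}

A polynomial has multiplicity at least $\ell$ at a point if all its Hasse derivatives of order less than $\ell$ vanish there.

\begin{lemma}[\citealp{dkss}]\label{lem:sz}
If a nonzero polynomial over $\F_s$ in $p\ge1$ variables has degree at most $d$, then its multiplicities at the points of $\F_s^p$ sum to at most $ds^{p-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Write $n=\lambda u^2v$. Each level of $d_i$ occurs $\lambda u$ times. In $\mathbb R^n$, let $Q_i$, $R_i$ and $E$ be the orthogonal projections onto the functions of $d_i$, the functions of $a_i$ and the constants, respectively. Each of them averages over the corresponding level sets. Since $a_i$ is a function of $d_i$, the matrix $P_i=Q_i-R_i$ is an orthogonal projection of rank $u(v-1)$, and $P_iR_i=0$.

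Let $i\ne j$. By Definition~\ref{def:type}, $a_j$ is uniformly distributed on each level set of $d_i$. Hence
\begin{equation}\label{eq:QR}
Q_iR_j=E,\qquad R_iR_j=R_iQ_iR_j=E,\qquad P_iR_j=0.
\end{equation}
The projections $E,R_1-E,\ldots,R_m-E$ are therefore mutually orthogonal. Their ranges span a space of dimension $1+m(u-1)$, on which every $P_i$ vanishes. Thus $G=P_1+\cdots+P_m$ satisfies
\begin{equation}\label{eq:rank}
\operatorname{rank}(G)\le n-1-m(u-1).
\end{equation}

For $i\ne j$, let $N_{\alpha\beta}$ be the number of runs with $d_i=\alpha$ and $d_j=\beta$. These runs all have the same value of $(d_i,a_j)$, so $N_{\alpha\beta}\le\lambda$. Since the $N_{\alpha\beta}$ sum to $n$,
\[
\tr(Q_iQ_j)=\frac{1}{(\lambda u)^2}\sum_{\alpha,\beta}N_{\alpha\beta}^2\le\frac{\lambda n}{(\lambda u)^2}=v.
\]
By \eqref{eq:QR}, $\tr(P_iP_j)=\tr(Q_iQ_j)-1\le v-1$. It follows that
\[
\tr(G)=mu(v-1),\qquad
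\tr(G^2)\le mu(v-1)+m(m-1)(v-1)=m(v-1)(m+u-1).
\]
The Cauchy--Schwarz inequality, applied to the nonzero eigenvalues of $G$, gives
\[
\operatorname{rank}(G)\ge\frac{\{\tr(G)\}^2}{\tr(G^2)}\ge\frac{m\,u^2(v-1)}{m+u-1}.
\]
Combining this with \eqref{eq:rank} proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sqrt}]
We may assume that $m\ge2$. Multiply \eqref{eq:main} by $m+u-1$ and use $u^2(v-1)=n-u^2$ to get
\[
m(u^2-1)+(u-1)(n-1)\ge m(u-1)(m+u-1).
\]
Dividing by $u-1$ and rearranging gives $(m-1)^2\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
Corollary~\ref{co:sqrt} gives the upper bound. If $s$ is a square, Theorem~\ref{th:herm} with $k=3$, proved below, gives the lower bound. By Lemma~\ref{lem:linear}, it remains to find tangency sets in $\PG(2,s)$ of sizes $3,6,12,19,23$ for $s=2,3,5,7,8$, respectively.

For $s=2,3,5$, take the $3(s-1)$ points with exactly two nonzero coordinates. They form a tangency set by the argument of Example~\ref{ex:64}.

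For $s=7$, by \citet{singer} the points can be identified with $\mathbb Z_{57}$ so that the lines are the translates of a set $L$ of eight elements. Every nonzero residue is a difference of two elements of $L$ in exactly one way. Let $n_0,n_1,n_2$ count the elements of $L$ in the three classes modulo 3. As $\mathbb Z_{57}$ has 18 nonzero multiples of 3, we have $\sum n_i=8$ and $\sum n_i(n_i-1)=18$. This forces $\{n_0,n_1,n_2\}=\{1,3,4\}$. Let $S$ be the class that meets $L$ in a single point $x$. Then $|S|=19$, and the line $L+3t$ meets $S$ only in $x+3t$. Hence $S$ is a tangency set.

For $s=8$, take the set in Lemma~\ref{lem:23}. Removing any one of its points leaves some line unmet, and that line meets the set only in the removed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:integer}]
Fix a run $x$. For each other run $y$, let $h(y)$ be the number of collapsed columns in which $x$ and $y$ agree. The collapsed columns form an orthogonal array of strength two, so
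\[
\sum_{y\ne x}h(y)=m(s^2-1),\qquad \sum_{y\ne x}h(y)\{h(y)-1\}=m(m-1)(s-1).
\]
For each $i$, there are $s-1$ runs $y\ne x$ that agree with $x$ in $d_i$. Since the index is one, such a run differs from $x$ in every $a_j$ with $j\ne i$. This gives $m(s-1)$ distinct runs with $h(y)=1$. The quantity
\[
(h-g)(h-g-1)=h(h-1)-2gh+g(g+1)
\]
is nonnegative for every integer $h$ and equals $g(g-1)$ at $h=1$. Summing it over $y\ne x$ yields
\[
m(m-1)(s-1)-2gm(s^2-1)+g(g+1)(s^3-1)\ge m(s-1)g(g-1).
\]
Division by $s-1$ gives \eqref{eq:integer}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Choose a basis $c_{i1},\ldots,c_{i,e+f}$ of $C_i$ whose first $e$ vectors span $A_i$, and a bijection $\varphi:\F_q\to\{0,\ldots,q-1\}$. Index the runs by $x\in\F_q^k$ and set
\[
d_i(x)=\sum_{t=1}^{e+f}q^{e+f-t}\varphi(c_{it}\cdot x).
\]
For $i\ne j$, the pair $(d_i,\lfloor d_j/q^f\rfloor)$ records the values of the $2e+f$ linear forms given by the chosen bases of $C_i$ and $A_j$. These forms are linearly independent because $C_i\cap A_j=\{0\}$, so all combinations of their values occur equally often.
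\end{proof}

\begin{proof}[Proof of Theorem \ref{th:herm}]
Let $H(x,y)=\sum_{j=1}^kx_jy_j^r$ on $\F_s^k$, and let $S$ be the set of points $a$ with $H(a,a)=0$. By \citet{bose}, $|S|$ is given by \eqref{eq:herm}. For $a\in S$, the form $H$ induces a nondegenerate Hermitian form on $a^\perp/\langle a\rangle$, which has dimension $k-2\ge1$. Such a form has an orthonormal basis, so there is a vector $b$ with $H(a,b)=0$ and $H(b,b)=1$. Then $H(b+ta,b+ta)=1$ for all $t\in\F_s$. The line through $a$ and $b$ thus meets $S$ only in $a$, and Lemma~\ref{lem:linear} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mixed}]
Let $K=\F_{q^{e+1}}$, let $L$ be its quadratic extension, and write $\bar x=x^{q^{e+1}}$ for $x\in L$. We regard $L$ as $\F_q^{2e+2}$. With $\Tr$ denoting the trace from $K$ to $\F_q$, put
\[
A=\{y\in K:\Tr(y)=0\},\qquad C=\{x\in L:x+\bar x\in\F_q\}.
\]
The map $x\mapsto x+\bar x$ has kernel $K$ and image $K$. Hence $A\subset C$, $\dim A=e$ and $\dim C=e+2$. Let $\Omega$ be the group of the $q^{e+1}+1$ elements $\omega\in L$ with $\omega\bar\omega=1$. We apply Lemma~\ref{lem:linear} to the subspaces $\omega A\subset\omega C$, $\omega\in\Omega$. It suffices to show that $C\cap\omega A=\{0\}$ for $\omega\ne1$.

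Such an $\omega$ is not in $K$, since otherwise $\omega^2=1$. So $\beta=\omega+\bar\omega$ is nonzero, and $X^2+\beta X+1$ is irreducible over $K$. In characteristic two, this means that $1/\beta$ has trace 1 over $\F_2$. Suppose that $\omega y\in C$ for some nonzero $y\in A$. Then $c=\beta y$ is a nonzero element of $\F_q$, and $\Tr(1/\beta)=\Tr(y)/c=0$. Thus $1/\beta$ has trace 0 over $\F_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
The middle term of \eqref{eq:large} is the smallest size of a set $W\subset\PG(k-1,s)$ whose complement is a tangency set. Equivalently, every point outside $W$ must lie on a line whose other $s$ points are in $W$.

For the upper bound, put $h=(s+1)/2$. We construct such sets $W_k$ with $|W_k|\le10h^k$ for all $k\ge0$. Let $W_0$ be empty and let $W_1$ be the single point of $\PG(0,s)$. For $k\ge2$, write vectors as $(z,x)$ with $z\in\F_s^2$ and $x\in\F_s^{k-2}$. For each of the $s+1$ points of $\PG(1,s)$, fix a representative $z$ and a vector $z'$ that is linearly independent of $z$. Choose $\tau_1,\ldots,\tau_{k-2}\in\F_s$ so that no value is used more than $\lceil(k-2)/s\rceil$ times, and let $V(c)=\{\xi^2+c\xi:\xi\in\F_s\}$. Let $W_k$ consist of the points $(0,x)$ with $x\in W_{k-2}$, together with the points
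\begin{equation}\label{eq:W}
(z'+tz,\,y),\qquad t\in\F_s,\quad y_j\in V(\tau_j+t)\ \text{ for } j=1,\ldots,k-2,
\end{equation}
for each of the $s+1$ representatives $z$.

A point $(0,x)\notin W_k$ lies on a suitable line by induction. Any other point outside $W_k$ can be written as $a=(z,x)$ with $z$ one of the representatives. Let $b=(z',y)$ with $y_j=x_j^2+\tau_jx_j$. The other points on the line through $a$ and $b$ are $b+ta$ for $t\in\F_s$, and each of them has the form \eqref{eq:W}.

To count the points \eqref{eq:W}, fix $z$ and $t$. If $s$ is odd, then $|V(c)|=h$ for all $c$, so there are $h^{k-2}$ choices of $y$. If $s$ is even, then $|V(0)|=s$ and $|V(c)|=s/2$ for $c\ne0$. Since $2^{1/s}\le1+1/s$, the number of choices is at most
\[
(s/2)^{k-2}\,2^{\lceil(k-2)/s\rceil}\le2\,(2^{1/s}s/2)^{k-2}\le2h^{k-2}.
\]
In both cases $|W_k|\le\{2s(s+1)+10\}h^{k-2}$. This is at most $10h^k$, because $2s(s+1)+10\le5(s+1)^2/2$ for $s\ge2$.

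For the lower bound, suppose that the complement of $W$ is a tangency set and that $|W|<\{s^2/(2s-1)\}^{k-1}$. Let $\ell$ be a large multiple of $s$, and put $d=\ell s-1$ and $\mu=2\ell-\ell/s$. The homogeneous polynomials of degree $d$ in $k$ variables form a space of dimension $\binom{d+k-1}{k-1}$. The multiplicity of such a polynomial at a point equals that of its dehomogenization, so multiplicity at least $\mu$ at one point amounts to $\binom{\mu+k-2}{k-1}$ linear conditions. As $\ell\to\infty$, the ratio of these two binomial coefficients tends to $\{s^2/(2s-1)\}^{k-1}$. For large $\ell$, there is therefore a nonzero homogeneous polynomial $F$ of degree $d$ with multiplicity at least $\mu$ at every point of $W$.

Let $a\notin W$, and take a line through $a$ whose other $s$ points are in $W$. A Hasse derivative of $F$ of order $i<\ell$ is homogeneous of degree $d-i$, and has multiplicity at least $\mu-i$ at each of these $s$ points. Since
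\[
s(\mu-i)-(d-i)=(s-1)(\ell-i)+1>0,
\]
its restriction to the line is the zero polynomial, so it vanishes at $a$. As $\mu\ge\ell$, it follows that $F$ has multiplicity at least $\ell$ at every point of $\PG(k-1,s)$. Lemma~\ref{lem:sz}, applied to the nonzero polynomial $F(1,x_2,\ldots,x_k)$, gives $\ell s^{k-1}\le ds^{k-2}$. This contradicts $d<\ell s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:net}]
Replace each coordinate $x$ by $\lfloor s^{k-1}x\rfloor$. The result is an array of type $(s,s^{k-2})$ and index one, so $m\le s^{k/2}+1$ by Corollary~\ref{co:sqrt}. For $k=3$, it is an $\SOA(s^3,m,s^2,2+)$, so $m\le M(s^3,s)$.

Conversely, in an $\SOA(s^3,m,s^2,2+)$ with $m\ge2$, each level $\alpha$ occurs $s$ times in each column. Replace these $s$ entries by $(s\alpha+t+1/2)/s^3$, $t=0,\ldots,s-1$, in any order. Every two-dimensional projection then has exactly one point in each cell of the $s^3\times1$, $s^2\times s$, $s\times s^2$ and $1\times s^3$ grids.
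\end{proof}

\end{document}
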